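\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{q*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\nil}{\varnothing}

\begin{document}

\title[A sharp girth alternative for $\Mod(\Sigma)$]{A sharp girth alternative for\\ mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a subgroup of rank $d$ in the mapping class group of a compact orientable surface. Unless it is virtually abelian, $\Gamma$ has generating sets with $d+1$ elements and arbitrarily large girth, and $d+1$ cannot be lowered in general. This follows from a description, for every $k\geq 3$, of the Nielsen classes of $k$-tuples of mapping classes on which the girth is unbounded. The description also shows that $d$ generators suffice if $d$ is large in terms of the surface, or if $d\geq 3$ and $\Gamma$ acts trivially on homology modulo some $m\geq3$ and preserves each component. The alternative with $d+1$ generators holds for subgroups of $\Out(F_n)$ as well.
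\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Throughout, $\Sigma$ is a compact orientable surface, not necessarily connected, and $\Mod(\Sigma)$ is its mapping class group. By the Tits alternative of Ivanov and McCarthy, a subgroup of $\Mod(\Sigma)$ which is not virtually abelian contains a non-abelian free group. One may ask whether this freeness is visible in generating sets of the whole subgroup. Schleimer \cite{Sch} called the supremum of the girths of the Cayley graphs of a finitely generated group its \emph{girth}. Akhmedov \cite{Akh} determined which linear groups have infinite girth, and Nakamura did the same for mapping class groups; Yamagata \cite{Ya} treated irreducible subgroups independently.

\begin{thm}[\cite{Na}] \label{nakamura}
A finitely generated subgroup of $\Mod(\Sigma)$ has infinite girth unless it is virtually abelian.
\end{thm}

This article concerns the number of generators that are needed. The \emph{girth} $U(\bg)$ of a tuple $\bg=(g_1,\dots,g_k)$ in a group is the least length of a nontrivial reduced word $w\in F_k$ with $w(\bg)=1$, or $\infty$ if there is no such word. When $U(\bg)\geq3$, this is the girth of the Cayley graph of $\langle\bg\rangle$ with respect to the $k$ distinct generators $g_i$. Let $d(\Gamma)$ be the least size of a generating set of $\Gamma$. For $k\geq d(\Gamma)$, let $U_k(\Gamma)$ be the supremum of $U(\bg)$ over all generating $k$-tuples of $\Gamma$.

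The ping-pong construction of \cite{Na} adjoins two elements to a generating set, and so it works with $k=d(\Gamma)+2$. Olshanskii and Sapir \cite{OS} obtained $k=d(\Gamma)+1$ for non-elementary hyperbolic groups, and $k=d(\Gamma)$ for the torsion-free ones. The first of these results has since been extended as follows.

\begin{thm}[\cite{HO}, \cite{ABGM}] \label{mif}
If a finitely generated group $\Gamma$ satisfies no nontrivial mixed identity, for instance if it is acylindrically hyperbolic and has no nontrivial finite normal subgroup, then $U_{d(\Gamma)+1}(\Gamma)=\infty$.
\end{thm}

Mishra \cite{Mi} reached the same bound for groups with infinitely many non-isomorphic finite quasisimple quotients. Theorem~\ref{mif} takes care of irreducible subgroups when $\Sigma$ is connected, but it does not apply to a group with two commuting nontrivial normal subgroups, and these are common among reducible ones. Amrutam, Banerjee, Gulbrandsen and Mishra \cite[\S2]{ABGM} ask when the bounds $d(\Gamma)+1$ and $d(\Gamma)+2$ can be reduced to $d(\Gamma)$.

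We first give the best bound that is valid for all subgroups.

\begin{thm} \label{sharp}
Let $\Gamma$ be a finitely generated subgroup of $\Mod(\Sigma)$. Then, either $\Gamma$ is virtually abelian, or $U_k(\Gamma)=\infty$ for every $k\geq d(\Gamma)+1$. The bound cannot be lowered in general: if $\Sigma$ has genus three and one boundary component, then $\Mod(\Sigma)$ has a subgroup $\Gamma$, not virtually abelian, with $d(\Gamma)=2$ and $U_2(\Gamma)\leq8$.
\end{thm}

This is a consequence of our main result, which needs no spare generator and applies to each Nielsen class separately. A \emph{face} of a $k$-tuple $\bg$ is a subgroup generated by $k-1$ entries of a tuple Nielsen equivalent to $\bg$. We say that $\bg$ has \emph{unbounded girth} if $U$ is unbounded on its Nielsen class.

\begin{thm} \label{nielsen}
Let $\bg$ be a $k$-tuple in $\Mod(\Sigma)$ with $k\geq3$. Then, $\bg$ has unbounded girth if and only if some face of $\bg$ is not virtually abelian. If all faces are virtually abelian, then $U$ is bounded on the Nielsen class of $\bg$ by a constant depending only on $\Sigma$.
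\end{thm}

For $m\geq3$, let $\Mod_{(m)}(\Sigma)$ be the finite-index normal subgroup of mapping classes that preserve each component of $\Sigma$ and act trivially on $H_1(\Sigma;\Z/m\Z)$. We write $\Gamma_{(m)}=\Gamma\cap\Mod_{(m)}(\Sigma)$.

\begin{thm} \label{minimal}
Let $\Gamma$ be a finitely generated subgroup of $\Mod(\Sigma)$ which is not virtually abelian, and let $m\geq3$. If $k\geq 3+\log_2[\Gamma:\Gamma_{(m)}]$, then every generating $k$-tuple of $\Gamma$ has unbounded girth. In particular, $U_{d(\Gamma)}(\Gamma)=\infty$ in each of the following cases:
\begin{itemize}
\item $\Gamma<\Mod_{(m)}(\Sigma)$ and $d(\Gamma)\geq3$;
\item $d(\Gamma)\geq 3+\log_2[\Mod(\Sigma):\Mod_{(3)}(\Sigma)]$.
\end{itemize}
\end{thm}

Thus, on a given surface, the extra generator in Theorem~\ref{sharp} is needed for at most finitely many values of $d(\Gamma)$. We have not been able to decide whether it is ever needed when $d(\Gamma)\geq3$; see \S\ref{Remaining}.

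Part of the argument uses nothing about surfaces, and gives the following.

\begin{thm} \label{general}
Let $\Gamma$ be a finitely generated group with a finite-index subgroup that acts on a hyperbolic space with two independent loxodromic elements. Then, $U_k(\Gamma)=\infty$ for every $k\geq d(\Gamma)+1$. This applies to every finitely generated subgroup of $\Out(F_n)$ which is not virtually abelian.
\end{thm}

No acylindricity is assumed here. Infinite girth was known for large groups \cite{ABGM}, which satisfy the hypothesis, and for subgroups of $\Out(F_n)$ that contain a fully irreducible element and are not virtually cyclic (see \cite[\S1]{Na}). We know of no earlier proof for general subgroups of $\Out(F_n)$.

There are two difficulties in proving Theorem~\ref{nielsen}. First, the ping-pong players cannot be adjoined; they have to be made by Nielsen moves out of entries that may all have finite order. Second, only a finite-index subgroup acts on the hyperbolic space that we use. The whole group permutes several copies of this space, and the given face may be elliptic on most of them. We deal with both by working with \emph{positive} tuples, in which all words without inverses are loxodromic on all copies.

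\subsection{Outline}
In \S\ref{Criteria}, we restate Nakamura's ping-pong criterion for Nielsen classes. In \S\ref{Positive}, we show that positive tuples have unbounded girth, and explain how to construct them. In \S\ref{Subgroups}, we supply the input for this construction from the work of Ivanov \cite{Iv}, Bestvina--Fujiwara \cite{BF}, and Bestvina--Bromberg--Fujiwara \cite{BBF}. Theorems~\ref{sharp}--\ref{general} are proved in \S\ref{Alternative}.

\subsection{Conventions}
As in \cite{Iv} and \cite{Na}, mapping classes preserve orientation and may permute the components of $\Sigma$ and of $\partial\Sigma$; isotopies need not fix the boundary pointwise. Groups act on the left, so the letters of a word are applied from right to left. Hyperbolic spaces are geodesic but need not be proper. We write $(x\,|\,y)_o$ for the Gromov product, and $\delta$ for a constant with $(x\,|\,z)_o\geq\min\{(x\,|\,y)_o,(y\,|\,z)_o\}-\delta$.

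\section{Girth of Generating Tuples}
\label{Criteria}

Two $k$-tuples are \emph{Nielsen equivalent} if they lie in the same $\Aut(F_k)$-orbit. Equivalent tuples generate the same group. We may permute the entries of a tuple, or multiply one entry on either side by an element of the group generated by the others, without leaving its class.

The following is the Infinite Girth Criterion of \cite{Na}, which builds on \cite{Akh}. Our hypotheses are arranged slightly differently, so we include the proof.

\begin{prop}[cf.\ \cite{Na}] \label{pingpong}
Let $(\sigma,\tau,\gamma_3,\dots,\gamma_k)$ be a tuple in a group acting on a set $\Omega$. Suppose there are disjoint subsets $V,W\subset\Omega$, with $V\cup W\neq\Omega$, such that
\begin{enumerate}
\item $\sigma^r(\Omega-V)\subset V$ and $\tau^r(\Omega-W)\subset W$ for all $r\neq0$, and
\item $\gamma_jW\cap V=\nil$ for all $j$.
\end{enumerate}
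Then, the tuple has unbounded girth.
\end{prop}

\begin{proof}
Fix $L\geq1$ and put $h_j=\sigma^{jL}\gamma_j\tau^{-jL}$. The tuple $(\sigma,\tau,h_3,\dots,h_k)$ lies in the given class. Consider a nontrivial reduced word of length less than $L$ in its entries,
\[
w=u_0h_{j_1}^{\varepsilon_1}u_1\cdots h_{j_s}^{\varepsilon_s}u_s,
\]
where $\varepsilon_i=\pm1$ and the $u_i$ are reduced words in $\sigma$ and $\tau$. We have $h_{j_i}^{\varepsilon_i}=\alpha_i\gamma_{j_i}^{\varepsilon_i}\beta_i$, where $(\alpha_i,\beta_i)$ is $(\sigma^{j_iL},\tau^{-j_iL})$ if $\varepsilon_i=1$, and $(\tau^{j_iL},\sigma^{-j_iL})$ if $\varepsilon_i=-1$. Put $\beta_0=\alpha_{s+1}=1$, and let $v_i$ be the reduced form of $\beta_iu_i\alpha_{i+1}$. Then, $w=v_0\gamma_{j_1}^{\varepsilon_1}v_1\cdots\gamma_{j_s}^{\varepsilon_s}v_s$.

For $1\leq i\leq s$, the word $v_{i-1}$ ends with a nonzero power of the letter of $\alpha_i$, and $v_i$ begins with a nonzero power of the letter of $\beta_i$. Indeed, each $u_i$ is shorter than $L$, so this can fail only if $0<i<s$ and $\beta_i$, $u_i$, $\alpha_{i+1}$ are powers of one letter. In that case $\varepsilon_{i+1}=-\varepsilon_i$, and $v_i$ has exponent $(j_{i+1}-j_i)L+r$, where $r$ is the exponent of $u_i$. This vanishes only if $j_i=j_{i+1}$ and $r=0$, which is impossible since $w$ is reduced.

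Now follow a point $x\notin V\cup W$ under $w$. Each $\gamma_j$ is applied just after a power of $\tau$ and just before a power of $\sigma$, and it takes $W$ into $\Omega-V$. Each $\gamma_j^{-1}$ is applied just after a power of $\sigma$ and just before a power of $\tau$, and it takes $V$ into $\Omega-W$. By induction, the point lies in $V$ after each syllable in $\sigma$, and in $W$ after each syllable in $\tau$. Hence $wx\neq x$, and the new tuple has girth at least $L$.
\end{proof}

\section{Positive Tuples of Isometries}
\label{Positive}

\subsection{Disconnected Hyperbolic Spaces}
\label{Disconnected}

In this section, $X=\bigsqcup_{q\in Q}X_q$ is a disjoint union of finitely many hyperbolic spaces, and $G$ is a group acting on $X$ by isometries, possibly permuting the components. It acts by homeomorphisms on the Hausdorff space $\overline X=X\cup\partial X$. We fix base points $o_q\in X_q$ and write
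\[
|g|_q=d(o_{gq},go_q),\qquad\text{so that}\qquad|gh|_q\leq|g|_{hq}+|h|_q.
\]
Put $e=|Q|!$, so that $g^e$ preserves each component. We call $g$ \emph{loxodromic} if $g^e$ is loxodromic on every component. In that case, $P^+(g)$ and $P^-(g)$ denote the finite sets of attracting and repelling fixed points of $g^e$, and $P(g)$ denotes their union. Loxodromic isometries are \emph{independent} if they have no periodic point in common. We use three standard facts; see \cite[Chapter 6]{DSU} for the dynamics and \cite[\S3]{Go} for (H3).

\begin{itemize}
\item[(H1)] If $g$ is loxodromic, then $P(g)$ is its set of periodic points. For any neighborhoods $V^\pm$ of $P^\pm(g)$, we have $g^n(\overline X-V^-)\subset V^+$ for all large $n$.
\item[(H2)] If $u$ is a loxodromic isometry of a connected hyperbolic space, with fixed points $u^\pm$, and $v$ is an isometry with $vu^+\neq u^-$, then $u^nv$ is loxodromic for large $n$. Its fixed points tend to $u^+$ and $v^{-1}u^-$.
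\item[(H3)] If points $x_0,\dots,x_n$ satisfy $(x_{i-1}\,|\,x_{i+1})_{x_i}\leq C$ and $d(x_i,x_{i+1})\geq2C+2\delta+1$ for all $i$, then $d(x_0,x_n)\geq n$.
\end{itemize}

\begin{lem} \label{simultaneous}
Suppose that a group $H$ preserves each component of $X$, and acts on each with two independent loxodromic elements. Then, $H$ contains a loxodromic element and has no finite orbit in $\partial X$. For any finite sets $E,E'\subset\partial X$, there is $v\in H$ with $vE\cap E'=\nil$.
\end{lem}

\begin{proof}
The existence of an element that is loxodromic on all components is a case of \cite[Theorem 3.8]{CW}. A point with a finite orbit would be periodic for two independent elements. The elements $v$ with $vE\cap E'\neq\nil$ therefore form a finite union of cosets of subgroups of infinite index, which cannot cover $H$ by B.~H.~Neumann's lemma \cite{Ne}.
\end{proof}

Our examples arise by induction. If a finite-index subgroup $H<G$ acts on a hyperbolic space $Z$, then $G$ acts on $X=G\times_HZ$, transitively on the set $Q=G/H$ of components. Coset representatives $\gamma_q$ identify each $X_q$ with $Z$, and an element $g$ with $gq'=q$ then maps $X_{q'}$ to $X_q$ by $\gamma_q^{-1}g\gamma_{q'}\in H$. If $H$ contains two independent loxodromic elements, then the kernel of the action of $G$ on $Q$ satisfies the hypothesis of Lemma~\ref{simultaneous}. In particular, $G$ has no finite orbit in $\partial X$.

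\subsection{Girth of Positive Tuples}

A word is \emph{positive} if it involves no inverses.

\begin{defn}
A tuple $\bg$ in $G$ is \emph{positive} if there are $\varepsilon>0$ and $C$ such that $|p|_q\geq\varepsilon n-C$ for every $q\in Q$ and every positive word $p$ of length $n$ in $\bg$.
\end{defn}

Every non-empty positive word in a positive tuple is loxodromic. Positivity is preserved by the \emph{positive moves}, namely permutations and the replacement of $g_i$ with $g_ig_j$ for $j\neq i$.

\begin{lem} \label{noflip}
If $x$ and $y$ are entries of a positive tuple, then $xP^+(y)\cap P^-(y)=\nil$.
\end{lem}

\begin{proof}
Put $u=y^e$. If the intersection is non-empty, then for some $q$ the quasi-geodesic rays $(xu^no_q)_{n\geq0}$ and $(u^{-m}o_{xq})_{m\geq0}$ have the same endpoint. They are then at finite Hausdorff distance, so $|u^mxu^n|_q$ stays bounded along a sequence with $n\to\infty$. This contradicts positivity.
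\end{proof}

\begin{lem} \label{independent}
Let $\bg$ be a positive generating $k$-tuple of $G$ with $k\geq3$, and suppose that $G$ has no finite orbit in $\partial X$. Then, $\bg$ is Nielsen equivalent to a positive tuple whose first two entries are independent.
\end{lem}

\begin{proof}
Among the positive tuples equivalent to $\bg$, choose $(y,z,x_3,\dots,x_k)$ so that $I=P(y)\cap P(z)$ has the least cardinality. Let $x$ be one of $x_3,\dots,x_k$, and put $t_n=xy^{en}$. Replacing $x$ with $t_n$ gives another positive tuple in the class.

\begin{claim} \label{periodic}
If $p\in P(t_n)$ for infinitely many $n$, then the $\langle x\rangle$-orbit of $p$ is contained in $P(y)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{periodic}]
Let $n$ range over these values, so that $t_n^ep=p$. Suppose first that $p\notin P^-(y)$. By (H1), $t_np$ converges to a point of $xP^+(y)$. This point is not in $P^-(y)$ by Lemma~\ref{noflip}, so the same is true of $t_n^2p,\dots,t_n^ep$ in turn. Hence $p\in xP^+(y)$. The point $x^{-1}p\in P^+(y)$ is fixed by $y^e$, so it equals $t_n^{-1}p$. It is therefore fixed by every $t_n^e$, and it is not in $P^-(y)$. Repeating the argument gives $x^{-i}p\in P^+(y)$ for all $i\geq1$. As $P^+(y)$ is finite, it contains the whole orbit.

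Now suppose that $p\in P^-(y)$. If $x^ip\in P^-(y)$ for all $i\geq0$, we are done by finiteness. Otherwise, take the least $i$ with $x^ip\notin P^-(y)$. Then, $x^ip=t_n^ip$ is fixed by every $t_n^e$, and the first case applies to it.
\end{proof}

Since $P(z)$ is finite, Claim~\ref{periodic} shows that, for large $n$,
\[
P(t_n)\cap P(z)\;\subset\;\{p\in P(z):\langle x\rangle p\subset P(y)\}\;\subset\;I.
\]
By minimality, these three sets are equal, so $xI\subset P(y)$. Exchanging $y$ and $z$ gives $xI\subset P(z)$, and thus $xI=I$. The same reasoning applies when $x_3$ is replaced with $x_3y$ or $x_3z$, since these tuples are also positive and minimal. Hence $y$ and $z$ preserve $I$ too. The finite set $I$ is $G$-invariant, so it is empty.
\end{proof}

\begin{prop} \label{positive-girth}
Let $\bg$ be a positive generating $k$-tuple of $G$ with $k\geq3$, and suppose that $G$ has no finite orbit in $\partial X$. Then, $\bg$ has unbounded girth.
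\end{prop}

\begin{proof}
By Lemma~\ref{independent}, we may assume that $\bg=(y,z,x_3,\dots,x_k)$ with $P(y)\cap P(z)=\nil$. No point of $P(z)$ is periodic under $y$. Hence, for each $j\geq4$, we can choose $\gamma_j=x_jy^{n_j}$ with $\gamma_jP(z)\cap P(y)=\nil$. The element $\gamma_3=z$ has the same property.

Take pairwise disjoint neighborhoods $V^\pm$ of $P^\pm(y)$ and $W^\pm$ of $P^\pm(z)$ in $\overline X$ that miss the base points, and put $V=V^+\cup V^-$ and $W=W^+\cup W^-$. By Lemma~\ref{noflip} and the choice of the $\gamma_j$, we may take them so small that
\[
x_3V^+\cap V^-=\nil,\qquad yW^+\cap W^-=\nil,\qquad\gamma_jW\cap V=\nil\quad(3\leq j\leq k).
\]
Put $\sigma=y^nx_3y^n$ and $\tau=z^nyz^n$. We can replace first each $x_j$ with $\gamma_j$ for $j\geq4$, then $x_3$ with $\sigma$, and then $y$ with $\tau$. So $(\sigma,\tau,\gamma_3,\dots,\gamma_k)$ is Nielsen equivalent to $\bg$. For large $n$, (H1) gives $\sigma(\overline X-V^-)\subset V^+$, and therefore $\sigma^{-1}(\overline X-V^+)\subset V^-$. Thus $\sigma^r(\overline X-V)\subset V$ for all $r\neq0$, and likewise for $\tau$ and $W$. Proposition~\ref{pingpong} applies.
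\end{proof}

\subsection{Constructing Positive Tuples}

We will be given isometries that make progress on only some of the components. The next lemma forces every long word to visit one of them.

\begin{lem} \label{spread}
Suppose that $F_k$, $k\geq2$, acts transitively on $Q$, and let $Q_+\subset Q$ be non-empty. There is a basis of $F_k$, obtained from the standard one by positive moves, with the following property: whenever an entry of this basis is applied letter by letter to a point of $Q$, some letter is applied at a point of $Q_+$.
\end{lem}

\begin{proof}
For a positive word $p$, let $B(p)$ be the set of starting points from which no letter of $p$ is applied at a point of $Q_+$. Then, $B(p'p)\subset B(p)$. Since $p^e$ acts trivially, $B(p^e)$ is invariant under $p$.

Among all bases obtained by positive moves, and all of their entries, choose an entry $y$ for which $B(y^e)$ has the least cardinality. Let $x$ be another entry of the same basis. Then, $x'=xy^e$ is also an entry of such a basis, and $B(x'^e)\subset B(y^e)$, so these sets are equal. As $x'$ acts on $Q$ in the same way as $x$, it follows that $B(y^e)$ is invariant under $x$. Hence it is invariant under $F_k$. It misses $Q_+$, so it is empty.

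Now replace each entry $x\neq y$ with $xy^e$, and then replace $y$ with $yx'$ for one of the new entries $x'$. Every entry of the resulting basis ends with $y^e$.
\end{proof}

\begin{prop} \label{construct}
Let $\bg=(g_1,\dots,g_k)$, $k\geq2$, generate $G$, and suppose that $G$ is transitive on $Q$. Let $v_1,v_2,\ldots\in\langle g_1,\dots,g_{k-1}\rangle$ preserve each component, and let $Q_+\subset Q$ be non-empty. Suppose that
\begin{enumerate}
\item as $N\to\infty$, $|v_N|_q$ tends to infinity for $q\in Q_+$, and is bounded for $q\notin Q_+$;
\item for every $D$ there is $C$ such that $(v_N^{-1}o_q\,|\,hv_No_{q'})_{o_q}\leq C$ for all $N$, all $q,q'\in Q_+$, and all $h\in G$ with $hq'=q$ and $|h|_{q'}\leq D$.
\end{enumerate}
Then, $\bg$ is Nielsen equivalent to a positive tuple. If $Q_+=Q$, it is enough that \textup{(2)} holds when $h$ is one of $c_1=g_1g_k,\ \dots,\ c_{k-1}=g_{k-1}g_k,\ c_k=g_k$.
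\end{prop}

\begin{proof}
The tuple $(c_1v_N,\dots,c_kv_N)$ is Nielsen equivalent to $\bg$: replace $g_k$ with $g_kv_N$, and multiply the other entries by it. Its action on $Q$ is transitive and does not depend on $N$. Substitute it into the basis given by Lemma~\ref{spread}, and call the result $\bg_N$. Let $L$ be the greatest length of an entry of that basis. We show that $\bg_N$ is positive for large $N$.

Let $p$ be a positive word of length $n\geq1$ in $\bg_N$, and let $q\in Q$. Expand $p$ in the elements $c_i$ and $v_N$, apply it to $q$, and display those occurrences of $v_N$ that are applied at a point of $Q_+$:
\[
p=h_0\,v_N\,h_1\,v_N\cdots v_N\,h_m.
\]
By Lemma~\ref{spread}, $m\geq n$, and each $h_i$ is a product of at most $2L$ elements $c_j$ and at most $2L$ copies of $v_N$, the latter applied outside $Q_+$. By (1), $|h_i|\leq D$ at the component where $h_i$ is applied, with $D$ independent of $N$, $p$ and $q$. If $Q_+=Q$, then each of $h_1,\dots,h_{m-1}$ is a single $c_j$.

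Let $q_i\in Q_+$ be the point at which the $i$-th displayed $v_N$, counted from the left, is applied. Put $f_i=h_0v_N\cdots h_{i-1}v_N$ and $x_i=f_io_{q_i}$ for $1\leq i\leq m$, and put $x_0=h_0o_{q_1}$. These points all lie in $X_{pq}$. The isometry $f_i^{-1}$ takes $x_i$ to $o_{q_i}$, takes $x_{i+1}$ to $h_iv_No_{q_{i+1}}$, and takes $x_{i-1}$ to within $D$ of $v_N^{-1}o_{q_i}$. Hence,
\[
d(x_{i-1},x_i)\geq|v_N|_{q_i}-D\qquad\text{and}\qquad(x_{i-1}\,|\,x_{i+1})_{x_i}\leq C+D.
\]
For all $N$ beyond a bound independent of $p$ and $q$, (H3) gives $d(x_0,x_m)\geq m$. Since $x_0$ is within $D$ of $o_{pq}$ and $x_m$ is within $D$ of $po_q$, we get $|p|_q\geq n-2D$.
\end{proof}

\section{Subgroups of Mapping Class Groups}
\label{Subgroups}

\subsection{Congruence Subgroups and Reduction}

We recall two results of Ivanov \cite[Chapters 1, 5, 7 and \S8.9]{Iv}; see also \cite[\S4]{Na}. Let $m\geq3$ and $B<\Mod_{(m)}(\Sigma)$.

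\begin{itemize}
\item[(I1)] $B$ is abelian or contains a non-abelian free group.
\item[(I2)] Suppose that each component of $\Sigma$ has negative Euler characteristic. There is a possibly empty multicurve $\calR$ such that $B$ preserves $\calR$ and each component $S$ of $\Sigma$ cut along $\calR$, and the restriction of $B$ to $S$ is abelian or contains two independent pseudo-Anosov elements. The elements of $B$ that are trivial on all these components are multitwists along $\calR$.
\end{itemize}

Statement (I1) passes from the components of $\Sigma$ to $\Sigma$, since $\Mod_{(m)}(\Sigma)$ is the product of the corresponding groups. For a sphere, a disk or an annulus that group is trivial, and for a torus it is free. By (I1), a subgroup $A<\Mod(\Sigma)$ is virtually abelian if and only if $A_{(m)}$ is abelian.

For the rest of this section, each component of $\Sigma$ has negative Euler characteristic. We call a component $S$ in (I2) \emph{small} if the restriction of $B$ to it is abelian, and \emph{large} otherwise. If all components are small, then $B$ is metabelian, and hence abelian by (I1).

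\subsection{Elements with Unrelated Axes}

A \emph{domain} is an isotopy class of connected essential subsurfaces of $\Sigma$ with positive complexity $\xi=3(\text{genus})-3+(\text{number of boundary components})$. It may be a whole component. The curve graph $\calC(S)$ of a domain is hyperbolic, and the loxodromic elements of $\Mod(S)$ are the pseudo-Anosov ones \cite{MM}.

By an \emph{axis} of a loxodromic isometry we mean an orbit of the cyclic group that it generates. A family of pairs of sets $(\ell,\ell')$ has \emph{bounded overlap} if, for each $r$, the diameter of the part of $\ell$ within distance $r$ of $\ell'$ is bounded over the family. Bestvina and Fujiwara \cite[Propositions 6 and 11]{BF} showed that the action on $\calC(S)$ is weakly properly discontinuous, with the following consequences for pseudo-Anosov elements $f,f'$ with axes $\ell,\ell'$.

\begin{itemize}
\item[(W1)] The pairs of translates of $\ell$ that do not have the same two endpoints have bounded overlap.
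\item[(W2)] If no nonzero power of $f$ is conjugate to a power of $f'$, then the pairs $(\ell,h\ell')$, $h\in\Mod(S)$, have bounded overlap.
\end{itemize}

The next lemma is in the spirit of the treatment of reducible subgroups in \cite{BF}.

\begin{lem} \label{pair}
Let $B<\Mod_{(3)}(\Sigma)$ be non-abelian. There are $a,b\in B$ such that
\begin{enumerate}
\item $a$ and $b$ are trivial on each small component, and pseudo-Anosov on each large component;
\item if $S$ and $S'$ are large components, possibly equal, and $f\colon S'\to S$ is an orientation preserving homeomorphism, then no nonzero power of $b|_S$ is a power of $f(a|_{S'})f^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $[B,B]$ is trivial on each small component. On each large component it contains two independent pseudo-Anosov elements, as one sees in the commutator subgroup of a Schottky group. Apply Lemma~\ref{simultaneous} to its action on the union of the curve graphs of the large components. We obtain $a,v\in[B,B]$ such that $a$ is loxodromic and $vP(a)\cap P(a)=\nil$. Put $b_n=a^nv$. By (H2), (1) holds for $a$ and $b_n$ when $n$ is large.

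Suppose that (2) fails for infinitely many $b_n$. We may assume that it fails with the same $S$ and $S'$ each time. Then, the fixed points of these $b_n$ in $\partial\calC(S)$ are the endpoints of translates $\ell_n$ of a single axis. By (H2), the endpoints of $\ell_n$ converge to two distinct points, so $\ell_n$ and $\ell_{n'}$ stay uniformly close along arbitrarily long segments as $n,n'\to\infty$. By (W1), there are $n\neq n'$ for which $b_n$ and $b_{n'}$ have the same pair of fixed points. This pair is fixed by $b_nb_{n'}^{-1}=a^{n-n'}$, so it is the fixed pair of $a|_S$. It is then also fixed by $v=a^{-n}b_n$, contrary to the choice of $v$. Hence, we can take $b=b_n$ for any large $n$.
\end{proof}

\subsection{Quasi-Trees of Curve Graphs}

A subgroup may be reducible even when the ambient group is not, so curve graphs alone do not suffice. We use the spaces built in \cite[Theorems A and B, \S4 and \S5]{BBF}. Write $\pi_W$ for the subsurface projection to $\calC(W)$.

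\begin{itemize}
\item[(B1)] There is a finite-index subgroup $M<\Mod(\Sigma)$ such that, for every domain $Y$ and every $f\in M$, either $fY=Y$ or the boundaries of $fY$ and $Y$ intersect essentially. We take $M$ to be normal and contained in $\Mod_{(3)}(\Sigma)$.
\item[(B2)] Let $\bY$ be the $M$-orbit of a domain. For each sufficiently large parameter $K$, the group $M$ acts on a hyperbolic space $\calC(\bY)$. This space contains disjoint, isometrically embedded, totally geodesic copies of the graphs $\calC(W)$, $W\in\bY$, on whose union $M$ acts in the natural way. The nearest point projections between distinct copies have uniformly bounded diameter.
\item[(B3)] For a vertex $x\in\calC(W')$, put $\pi_W(x)=x$ if $W=W'$, and $\pi_W(x)=\pi_W(\partial W')$ otherwise. The distance in $\calC(\bY)$ between two such vertices $x,x'$ is at most an affine function of the sum of those numbers $d_W(x,x')$, $W\in\bY$, that exceed $K$. Here $d_W(x,x')$ differs from $\diam(\pi_W(x)\cup\pi_W(x'))$ by at most a constant $\theta$ independent of $K$.
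\item[(B4)] After enlarging $\theta$ by an amount depending only on $\Sigma$, any two multicurves have projections whose union has diameter at most $\theta$ in all but finitely many of the domains that they both cut.
\end{itemize}

These results are stated in \cite{BBF} for connected surfaces. They apply here because $M$ preserves each component of $\Sigma$. We fix $K>3\theta$ large enough for (B2) and (B3).

\begin{prop} \label{action}
Let $A<\Gamma<\Mod(\Sigma)$, where $A$ is not virtually abelian. Then, $\Gamma$ acts on a finite disjoint union $X$ of hyperbolic spaces, transitively on the components and with no finite orbit in $\partial X$, in such a way that conditions \textup{(1)} and \textup{(2)} of Proposition~\ref{construct} hold for some non-empty $Q_+$ and some elements $v_N\in A$ that preserve each component.
\end{prop}

\begin{proof}
The group $B=A\cap M$ is non-abelian. Let $\calR$ be as in (I2), and let $a,b\in B$ be as in Lemma~\ref{pair}. Choose a large component $Y$ of the greatest complexity. Put $\bY=MY$, $Z=\calC(\bY)$ and $H=\Gamma\cap M$, and let $X=\Gamma\times_HZ$. We identify each $X_q$ with $Z$ as in \S\ref{Disconnected}, representing the trivial coset by $1$, and use one base point $o\in Z$ for all components. Since $H$ is normal in $\Gamma$, the elements $a$ and $b$ preserve each $X_q$. They act on it as $a_q=\gamma_q^{-1}a\gamma_q$ and $b_q=\gamma_q^{-1}b\gamma_q$. Let
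\[
Q_+=\{q\in Q:\gamma_q^{-1}S\in\bY\text{ for some large component }S\}.
\]
This set contains the trivial coset. Arguments similar to the first claim below appear in \cite{BBFscl}.

\begin{claim} \label{elliptic}
If $q\notin Q_+$, then $a_q$ and $b_q$ have bounded orbits in $Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{elliptic}]
Let $f$ be $a_q$ or $b_q$. It preserves the multicurve $\calR'=\gamma_q^{-1}\calR$. Suppose first that some $W\in\bY$ is not cut by $\calR'$. Then, $W$ lies in $\gamma_q^{-1}S$ for a component $S$ of $\Sigma$ cut along $\calR$. If $S$ were large, then $\xi(S)\leq\xi(Y)=\xi(W)$ would force $W=\gamma_q^{-1}S$, contrary to $q\notin Q_+$. So $S$ is small, and $f$ fixes every vertex of $\calC(W)$.

Suppose now that $\calR'$ cuts every $W\in\bY$. Fix a vertex $x\in\calC(Y)$, and put $\lambda(W)=\diam(\pi_W(x)\cup\pi_W(\calR'))$. By (B4), $\lambda\leq\theta$ outside a finite set $E\subset\bY$; in particular, $\lambda$ is bounded. Since $f$ preserves $\calR'$,
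\[
d_W(x,f^nx)\leq\lambda(W)+\lambda(f^{-n}W)+\theta.
\]
This is bounded independently of $W$ and $n$, and it can exceed $K$ only if $W\in E\cup f^nE$. By (B3), $d(x,f^nx)$ is bounded.
\end{proof}

\begin{claim} \label{overlap}
If $q,q'\in Q_+$, then $b_q$ and $a_{q'}$ are loxodromic on $Z$. For every $D$, the products $(b_q^io\,|\,ha_{q'}^jo)_o$ are bounded over all $i,j\in\Z$ and all $h\in H$ with $d(o,ho)\leq D$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{overlap}]
Take large components $S,S'$ such that $W=\gamma_q^{-1}S$ and $W'=\gamma_{q'}^{-1}S'$ belong to $\bY$. Then, $b_q$ and $a_{q'}$ are loxodromic on $\calC(W)$ and $\calC(W')$ respectively, and hence on $Z$. Choose axes $\ell\subset\calC(W)$ and $\ell'\subset\calC(W')$ for them. The pairs $(\ell,h\ell')$ with $hW'\neq W$ have bounded overlap by (B2). If $hW'=W$, then $\gamma_qh\gamma_{q'}^{-1}$ takes $S'$ to $S$, so these pairs have bounded overlap by Lemma~\ref{pair}(2) and (W2). When $d(o,ho)\leq D$, both $\ell$ and $h\ell'$ pass within a bounded distance of $o$. A large Gromov product would then make these quasi-geodesics stay uniformly close along a long segment, which is impossible.
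\end{proof}

Taking $q=q'$ and $h=1$, we see that $a_q$ and $b_q$ are independent for $q\in Q_+$. In particular, $\Gamma$ has no finite orbit in $\partial X$.

Put $v_N=a^Nb^N$, and write $v_{N,q}=a_q^Nb_q^N$. For $q\notin Q_+$, the displacement $|v_N|_q$ is bounded by Claim~\ref{elliptic}. For $q\in Q_+$, the products $(a_q^{-N}o\,|\,b_q^No)_o$ are bounded. Consequently, the three quantities
\[
|v_N|_q,\qquad(a_q^No\,|\,v_{N,q}o)_o,\qquad(b_q^{-N}o\,|\,v_{N,q}^{-1}o)_o
\]
tend to infinity. This proves condition (1). An element of $\Gamma$ as in condition (2) maps $X_{q'}$ to $X_q$ by some $h\in H$ with $d(o,ho)\leq D$. By hyperbolicity, $(b_q^{-N}o\,|\,ha_{q'}^No)_o+2\delta$ is at least the minimum of
\[
(b_q^{-N}o\,|\,v_{N,q}^{-1}o)_o,\qquad(v_{N,q}^{-1}o\,|\,hv_{N,q'}o)_o,\qquad(hv_{N,q'}o\,|\,ha_{q'}^No)_o.
\]
The first and third of these tend to infinity, uniformly in $h$. By Claim~\ref{overlap}, the second is therefore uniformly bounded for large $N$. For each of the finitely many remaining $N$, it is at most $|v_N|_q$. This proves condition (2).
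\end{proof}

\section{Girth Alternative}
\label{Alternative}

\subsection{Girth of Nielsen Classes}

\begin{proof}[Proof of Theorem~\ref{nielsen}]
Suppose that every face of $\bg$ is virtually abelian, and put $n=[\Mod(\Sigma):\Mod_{(3)}(\Sigma)]$. Since $k\geq3$, the first two entries $x,y$ of any tuple in the class lie in a face. By (I1), $[x^n,y^n]=1$, so that tuple has girth at most $4n$.

Conversely, suppose that some face is not virtually abelian. After Nielsen moves, we may assume that it is $A=\langle g_1,\dots,g_{k-1}\rangle$. It contains a non-abelian free group by (I1). Discard the spheres, disks and annuli from $\Sigma$, and replace each torus with a one-holed torus. This gives a homomorphism with finite kernel from $\Mod(\Sigma)$ to the mapping class group of the new surface. The image of $A$ is not virtually abelian, and passing to the image cannot increase the girth of a tuple. So we may assume that each component of $\Sigma$ has negative Euler characteristic.

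Apply Proposition~\ref{action} to $A$ and $\Gamma=\langle\bg\rangle$. By Proposition~\ref{construct}, $\bg$ is Nielsen equivalent to a positive tuple for the resulting action. By Proposition~\ref{positive-girth}, it has unbounded girth.
\end{proof}

\subsection{The Number of Generators}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $\Gamma$ is not virtually abelian, then $d=d(\Gamma)\geq2$. For $k\geq d+1$, pad a generating $d$-tuple with trivial entries to a $k$-tuple. It has $\Gamma$ as a face, so $U_k(\Gamma)=\infty$ by Theorem~\ref{nielsen}.

For the last assertion, let $\Gamma=\langle x,y\mid[x,y]^2\rangle$. This is the orbifold group of a torus with one cone point of order two. It is a cocompact Fuchsian group, so it has rank two and is not virtually abelian. Sending $x,y$ to $i,j$ maps it onto the quaternion group of order eight. The kernel $N$ is torsion-free and has Euler characteristic $8\cdot(-\frac12)=-4$, so it is a closed surface group of genus three. Since $N$ has trivial centralizer, conjugation embeds $\Gamma$ in the group of orientation preserving automorphisms of $N$. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}, the latter is $\Mod(\Sigma)$ for the surface of genus three with one boundary component.

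Pride \cite{Pr} proved that $\langle x,y\mid R^n\rangle$ has a single Nielsen class of generating pairs when $n\geq2$ and $R$ is neither primitive nor a proper power. Nielsen moves on a pair preserve its commutator up to conjugacy and inversion. Hence, every generating pair $(x',y')$ of $\Gamma$ satisfies $[x',y']^2=1$, and $U_2(\Gamma)\leq8$.
\end{proof}

\begin{rem}
The two alternatives in Theorem~\ref{sharp} exclude each other for $k\geq2$, since a virtually abelian group satisfies a law $[x^n,y^n]=1$. For earlier examples of groups of infinite girth in which Nielsen moves alone do not produce large girth, see \cite{Mi2}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Given a generating $k$-tuple, choose a minimal set of entries that generates the finite group $\Gamma/\Gamma_{(m)}$. Its size $\ell$ is at most $\log_2[\Gamma:\Gamma_{(m)}]\leq k-3$. Let $\Delta<\Gamma$ be the subgroup generated by these entries. Multiplying the other entries by elements of $\Delta$, we may assume that they are elements $x_1,\dots,x_{k-\ell}$ of $\Gamma_{(m)}$.

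The $\Delta$-conjugates of the $x_i$ generate a normal subgroup $N$ of $\Gamma$ with $\Gamma=\Delta N$. So $\Gamma_{(m)}$ is generated by these conjugates together with $\Delta_{(m)}$. As $\Gamma_{(m)}$ is not abelian, two of these generators do not commute. They lie in a subgroup generated by $\Delta$ and at most two of the $x_i$, that is, by at most $\ell+2\leq k-1$ entries. Hence some face $A$ has $A_{(m)}$ non-abelian. By (I1), $A$ is not virtually abelian, and Theorem~\ref{nielsen} applies.
\end{proof}

\subsection{Other Groups}

\begin{proof}[Proof of Theorem~\ref{general}]
Induce the given action to an action of $\Gamma$ on $X$ as in \S\ref{Disconnected}, and let $\Gamma_0$ be the kernel of the action on $Q$. Since $\Gamma$ is not cyclic, $k\geq3$. Choose a $k$-tuple $\bg$ whose first $k-1$ entries generate $\Gamma$, and let $c_1,\dots,c_k$ be as in Proposition~\ref{construct}. By Lemma~\ref{simultaneous}, there are $u,v\in\Gamma_0$ such that $u$ is loxodromic and
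\[
c_ivP^+(u)\cap P^-(u)=\nil\qquad\text{for all }i.
\]
Put $v_N=vu^N$. Then, $|v_N|_q\to\infty$ for all $q$. The sequences $v_N^{-1}o_q$ and $c_iv_No_{q'}$ converge to distinct boundary points, so their Gromov products are bounded. Proposition~\ref{construct} applies with $Q_+=Q$, and $\bg$ has unbounded girth by Proposition~\ref{positive-girth}.

Now let $\Gamma<\Out(F_n)$ be finitely generated and not virtually abelian, and let $\Gamma'$ be the kernel of its action on $H_1(F_n;\Z/3\Z)$. Choose a free factor $F$ of least rank, possibly $F_n$ itself, whose conjugacy class is $\Gamma'$-invariant and for which the image $\Lambda<\Out(F)$ of $\Gamma'$ is not virtually abelian. Then, $\Lambda$ is finitely generated, acts trivially on $H_1(F;\Z/3\Z)$, and has virtually abelian restriction to every proper free factor whose conjugacy class it fixes. Handel and Mosher showed that such a group has a finite-index subgroup acting on a hyperbolic space with two independent loxodromic elements; see \cite[Theorem B]{HM1} if $\Lambda$ has infinitely many attracting laminations, and \cite[Theorem C]{HM2} otherwise. The preimage of this subgroup has finite index in $\Gamma$.
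\end{proof}

\subsection{The Remaining Case}
\label{Remaining}

In view of the example in Theorem~\ref{sharp}, the strongest range one could hope for is $k\geq\max\{d(\Gamma),3\}$. Our results give this range except when $k=d(\Gamma)$ and $3\leq d(\Gamma)<3+\log_2[\Gamma:\Gamma_{(m)}]$ for every $m\geq3$. By Theorem~\ref{nielsen}, the full range would follow, for every Nielsen class, from a positive answer to a question that no longer mentions girth.

\begin{q*}
Let $k\geq3$, and let $\rho\colon F_k\to\Mod(\Sigma)$ be a homomorphism under which every proper free factor has virtually abelian image. Must $\rho(F_k)$ be virtually abelian?
\end{q*}

Theorem~\ref{minimal} answers this when $k$ is large in terms of $\Sigma$. We do not know the answer in general. For linear groups, questions of this type are studied as variants of Wiegold's conjecture; see \cite[\S4]{AG}.

\end{document}
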